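\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
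\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Threefolds on the Noether line via the bicanonical map]
{Threefolds on the Noether line \\ via the bicanonical map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coughlan, Hu, Pignatelli and Zhang on
the moduli spaces of canonical threefolds of geometric genus $p_g \ge 5$ and
minimal volume. We also find the exact number of irreducible components, for
which they obtained upper and lower bounds.

The main point is that the plurigenus formula provides enough bicanonical forms
to account for the whole volume. This forces a relative canonical model to be a
double cover of a $\PP(1,1,2)$-bundle, and no singular fibre has to be
classified.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

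Varieties of general type with extremal invariants are among the few whose
moduli spaces can be described explicitly. The model is Horikawa's work
\cite{Hor1} on the surfaces that attain equality in Noether's inequality
$K^2 \ge 2p_g-4$. For each $p_g$, their moduli space has one or two irreducible
components.

Let $X$ be a \emph{canonical threefold}, that is, a projective threefold with
canonical singularities and ample canonical class. The analogue of Noether's
inequality is $K_X^3 \ge \frac43 p_g(X)-\frac{10}3$, see \cite{CCJ,CHJ}. By
\cite{HZ,CHPZ}, the right-hand side can be rounded up to a half-integer. One
says that $X$ is \emph{on the refined Noether line} if
\[
K_X^3=\frac12\left\lceil\frac{8p_g(X)-20}{3}\right\rceil .
\]
Examples were constructed in \cite{Kob,CH,HZ}, and more recently in \cite{CN}.
Hu and Zhang \cite{HZ} described these threefolds birationally as double covers
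when $p_g\ge 11$ and $p_g\equiv 1 \pmod 3$. Coughlan and Pignatelli \cite{CP}
developed a theory of simple fibrations in $(1,2)$-surfaces, which produces
examples as hypersurfaces in toric fourfolds. These four authors then classified
all threefolds on the refined Noether line with $p_g\ge5$ and described their
moduli spaces \cite{CHPZ}. Our aim is to reach their theorem by a shorter route.

\subsection{Main theorem}

Fix an integer $p_g\ge5$ and write
\[
p_g=3d-2+N,\qquad d\in\ZZ,\quad N\in\{0,1,2\}.
\]
Let $\cM$ be the coarse moduli space of canonical threefolds of geometric genus
$p_g$ on the refined Noether line. Let $\nu$ be the number of its irreducible
components.

\begin{thm}\label{thm: main1}
Suppose that $p_g\ge13$, and define $\alpha$ and $\beta$ by the table
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
 & N=0 & N=1 & N=2\\ \hline
\alpha & \lfloor\frac{p_g+6}{4}\rfloor & \lfloor\frac{p_g+8}{4}\rfloor
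       & \lfloor\frac{p_g+6}{4}\rfloor\\
\beta  & \lfloor\frac{p_g+8}{78}\rfloor & \lfloor\frac{p_g+61}{78}\rfloor
       & \lfloor\frac{p_g+36}{78}\rfloor
\end{array}
\]
\begin{enumerate}
\item $\cM$ is the disjoint union of $\alpha$ unirational locally closed strata.
\item We have $\alpha-\beta\le\nu\le\alpha$. More precisely, $\nu=\alpha-\beta$
unless $p_g=17$ or $42$, in which case $\nu=\alpha$.
\item $\cM$ is not equidimensional, and
\[
\dim\cM=\frac{169}{3}p_g-56\left\lceil\frac{p_g+2+2N}{12}\right\rceil
+\frac{386-10N}{3}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm: main2}
Suppose that $5\le p_g\le12$. The irreducible components of $\cM$ are
unirational, and their number and dimensions are as follows.
\[
\begin{array}{ccl}
p_g&\nu&\text{dimensions}\\ \hline
5&2&305,\ 309\\
6&2&341,\ 357\\
7&2&391,\ 417\\
8&3&427,\ 430,\ 468
\end{array}
\qquad
\begin{array}{ccl}
p_g&\nu&\text{dimensions}\\ \hline
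9&3&463,\ 476,\ 520\\
10&3&513,\ 536,\ 582\\
11&4&549,\ 551,\ 585,\ 634\\
12&4&585,\ 596,\ 636,\ 687
\end{array}
\]
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{CHPZ}, with one addition: the exact
value of $\nu$, which is left open in \cite[\S 6.3]{CHPZ}. It shows that the
slope of the linear growth of $\nu$ is $\frac14-\frac1{78}$, slightly below the
slope $\frac14$ of the upper bound.

\subsection{Idea of the proof}

Like \cite{CHPZ}, we take from the literature that the canonical image of $X$ is
a surface. We deduce that a resolution $W$ of $X$ has a fibration
$f\colon W\to\PP^1$ in $(1,2)$-surfaces. The problem is then to control the
relative canonical model at the special fibres.

In \cite{CHPZ} this is done fibre by fibre. A partial resolution of a canonical
pencil, together with the baskets computed in \cite{HZ}, shows that a general
canonical divisor is a Horikawa surface. The classification of singular fibres
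of genus two and results on half canonical rings of singular curves then give
the canonical ring of every fibre. Finally the structure theory of \cite{CP} is
applied.

We replace all of this by a global comparison of volumes. Put
$\cR_m=f_*\omega_W^{\otimes m}$ and $\cL=\cR_2/\Sym^2\cR_1$. There are three
observations.
\begin{itemize}
\item[(a)] Torsion in $\cL$ would make $K_X^3$ too large. So $\cR_1$ and $\cR_2$
define a rational map of degree two to a $\PP(1,1,2)$-bundle $Q$.
\item[(b)] Riemann--Roch gives $h^0(\cL)\ge\frac12K_X^3$. We need only the sign
of the contribution of the singularities.
\item[(c)] By (b), the pull-back of $\cO_Q(1)$ already has volume at least
$K_X^3$. Hence it is the whole canonical class, and the relative canonical model
is a finite double cover of $Q$.
\end{itemize}
The passage to moduli is shorter as well. One trinomial shows that all strata
are non-empty, in place of the case analysis of \cite[Appendix B]{CHPZ}. One
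formula gives all their dimensions. One count of equations replaces the explicit
deformations used in \cite{CHPZ}, and it also decides the open cases.

Several ideas are borrowed. The construction of $f$ follows
\cite[Proposition 2.9]{CCJ}, \cite[Proposition 2.1]{HZ} and
\cite[Appendix A]{CHPZ}. We include it because the same estimate yields (a). The
cokernel of $\Sym^2\cR_1\to\cR_2$ is a basic tool for genus two fibrations
\cite{CaP}, and for simple fibrations $\cL$ and $Q$ appear in \cite{CP}. The
second plurigenus is used in \cite{HZ} to determine baskets. Step (c) is an
instance of a known rigidity property of volumes, see \cite{FKL}. The splitting
argument of Lemma \ref{lem: split} comes from \cite{CHPZ}, as does the method of
detecting components by a parameter count and semicontinuity of the canonical
image. No result of \cite{CHPZ}, \cite{CP} or \cite{HZ} is assumed.

\subsection{Structure of the paper}

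Section \ref{sec: fibration} constructs the fibration and proves (a). Section
\ref{sec: cover} proves (b) and (c), and so identifies the points of $\cM$ with
certain double covers. Section \ref{sec: equation} gives their equations and
decides which of them exist. Theorems \ref{thm: main1} and \ref{thm: main2} are
proved in Section \ref{sec: moduli}.

\subsection{Notation}

We work over $\CC$ and follow the conventions of \cite{KM}. We write $\cO(i)$
for $\cO_{\PP^1}(i)$ and $x_+$ for $\max\{x,0\}$. The letter $F$ denotes a
general fibre of any of our fibrations over $\PP^1$. Throughout,
\[
n=p_g-2\ge3,\qquad \ell=n-d=2d-4+N\ge1,\qquad w=n+\ell-2 .
\]
Note that $d\ge2$ and $5\ell-2w=N$. The refined Noether line is given by
\begin{equation}\label{eq: volume}
K_X^3=n+\frac\ell2=4d-6+\frac{3N}2=\frac{4n-2}{3}+\frac N6\le\frac{4n-1}{3}.
\end{equation}

\section{The fibration in \texorpdfstring{$(1,2)$}{(1,2)}-surfaces}
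\label{sec: fibration}

In this section, we construct the fibration $f$ and show that $\cL$ is a line
bundle.

\subsection{Known results}

A \emph{$(1,2)$-surface} is a surface of general type with volume $1$ and
geometric genus $2$. Such a surface is regular, and its canonical ring is
\begin{equation}\label{eq: 12}
\CC[x_0,x_1,y,z]/\bigl(z^2-g(x_0,x_1,y)\bigr),\qquad
\deg(x_0,x_1,y,z)=(1,1,2,5),
\end{equation}
where $g$ has degree $10$ and contains the monomial $y^5$ \cite[\S 2]{Hor2}.

The following bounds come from the proof of the Noether inequality.

\begin{thm}\label{thm: known}
Let $X$ be a canonical threefold of geometric genus $p_g\ge5$ whose canonical
image is not a surface.
\begin{enumerate}
\item If $|K_X|$ is not composed with a pencil of $(1,2)$-surfaces, then
$K_X^3\ge2p_g-6$.
\item If it is, then either
$K_X^3\ge\frac12\lfloor\frac{27p_g-38}{10}\rfloor$, or $p_g=5,\dots,10$ and
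$K_X^3$ is at least $\frac{109}{30}$, $\frac{61}{12}$, $\frac{85}{14}$,
$\frac{151}{20}$, $\frac{244}{27}$, $\frac{301}{30}$, respectively.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 2.4]{Kob} and \cite[Theorems 4.4 and 4.5]{CCJ}. Part
(2) is \cite[Theorem 1.2 and Proposition 4.3]{CHJ}. On the refined Noether line
the volume is at most $\frac43p_g-3$, and for $p_g=5,\dots,10$ it equals
$\frac72$, $5$, $6$, $\frac{15}2$, $9$, $10$. Hence every threefold in $\cM$ has
a surface as its canonical image.

We also need a standard consequence of Kawamata's extension theorem.

\begin{lem}[{\cite[Corollary 2.3]{CCJ}}]\label{lem: restriction}
Let $\pi\colon W\to X$ be a resolution of a canonical threefold that factors
through a minimal model. Let $T\subset W$ be a smooth surface of general type
moving in a free linear system, and let $\sigma\colon T\to T_0$ be the map to
its minimal model. If $\pi^*K_X-kT$ is $\QQ$-effective for an integer $k>0$,
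then so is $(1+\frac1k)\pi^*K_X|_T-\sigma^*K_{T_0}$.
\end{lem}

\subsection{An estimate on surfaces}

The first assertion of the next lemma is essentially
\cite[Proposition 2.9]{CCJ}. The second comes from keeping the vertical terms in
its proof.

\begin{lem}\label{lem: surface}
Let $S$ be a smooth surface of general type, fibred over a curve with connected
general fibre $C$. Suppose that $K_S\equiv2mC+G$, where $m\ge3$ and $G$ is an
effective integral divisor, and that $\Vol(S)\le\frac{16m-4}3$. Then
$\Vol(S)\ge\frac{16m-8}3$, and there is no fibre $C'$ with $2G\ge C'$.
\end{lem}

\begin{proof}
Let $C_0$ be the image of $C$ on the minimal model. If $C_0^2>0$, then
$\Vol(S)\ge4m^2$, which is too large. So $C_0^2=0$ and the fibration descends.
Pushing forward, we may assume that $K=K_S$ is nef. From $K^2\ge2m\,K\cdot C$ we
get $G\cdot C=K\cdot C=2$.

Write $G=G_h+G_v$ as the sum of its horizontal and vertical parts. Let $\Gamma$
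be a component of $G_h$, of multiplicity $k\in\{1,2\}$. Since
$\Gamma^2\ge-2-K\cdot\Gamma$, we have
\[
(k+1)\,K\cdot\Gamma\ge2m\,C\cdot\Gamma-2k+G_v\cdot\Gamma .
\]
If $G_h$ were reduced, summing over its one or two components would give
$K\cdot G_h\ge2m-2$, hence $K^2\ge6m-2>\frac{16m-4}3$. So $G_h=2\Gamma$ for a
section $\Gamma$, and
\[
K^2=4m+2K\cdot\Gamma+K\cdot G_v
\ge\frac{16m-8}{3}+\frac23\,G_v\cdot\Gamma+K\cdot G_v .
\]
The last two terms are non-negative. If $2G\ge C'$ for a fibre $C'$, then the
integers $G_v\cdot\Gamma$ and $K\cdot G_v$ are both positive. This gives
$K^2\ge\frac{16m-3}3$, a contradiction.
\end{proof}

\subsection{Existence of the fibration}

\begin{prop}\label{prop: fibration}
Let $[X]\in\cM$. Then some resolution $W$ of $X$ has a fibration
$f\colon W\to\PP^1$ whose general fibre is a $(1,2)$-surface, such that the
sheaves $\cR_m=f_*\omega_W^{\otimes m}$ have the following properties:
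\begin{enumerate}
\item $\cR_1=\cO(a)\oplus\cO(b)$ with $0\le a\le b$ and $a+b=n$;
\item $\Sym^2\cR_1\to\cR_2$ is injective, and its cokernel $\cL$ is a line
bundle.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\pi\colon W\to X$ as in Lemma \ref{lem: restriction} such that
$|K_W|=|M|+Z$ with $|M|$ free. Put $P=\pi^*K_X$, so that $P-M$ is
$\QQ$-effective. The system $|M|$ maps $W$ onto a non-degenerate surface
$\Sigma\subset\PP^{n+1}$. Let $C$ be a component of a general fibre of this map.

\textbf{Step 1.} \emph{The surface $\Sigma$ has minimal degree.}
Let $S\in|M|$ be general. Then $M|_S\equiv mC$, where $m\ge n$ is the product of
$\deg\Sigma$ and the number of components of a general fibre. By adjunction,
$K_S\equiv2mC+Z|_S$. By Lemma \ref{lem: restriction} and \eqref{eq: volume},
\[
\Vol(S)\le4P^2\cdot S\le4K_X^3\le\frac{16n-4}{3}.
\]
Lemma \ref{lem: surface} gives $16m-8\le16n-4$, so $m=n$. Thus $\deg\Sigma=n$
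and the general fibre is connected. By del Pezzo's theorem \cite{EH}, $\Sigma$
is the Veronese surface or a rational normal scroll $S(a,b)$ with $0\le a\le b$
and $a+b=n$. After blowing up $W$, we have a morphism $\psi$ with connected
fibres from $W$ to $\PP^2$ or $\FF_{b-a}$, respectively.

\textbf{Step 2.} \emph{The fibration.}
Let $T$ be the preimage under $\psi$ of a general line or ruling. Let $C_0$ be
the image of $C\subset T$ on the minimal model $T_0$. In both cases $|M-2T|$ is
non-empty; for the scroll this holds because $b\ge\frac n2>1$. We have
$n\,P\cdot C=P\cdot M^2\le K_X^3<\frac43n$, so Lemma \ref{lem: restriction}
gives
\[
0<K_{T_0}\cdot C_0\le\tfrac32\,P\cdot C<2 .
\]
Hence $K_{T_0}\cdot C_0=1$. Then $C_0^2$ is odd and non-negative, and the Hodge
index theorem gives $K_{T_0}^2=C_0^2=1$. In the Veronese case $K_T-3C$ is
effective by adjunction, so $K_{T_0}\cdot C_0\ge3$, which is absurd.

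Therefore $\Sigma$ is a scroll, and its ruling defines $f$, with $F=T$. The
bundle $\cR_1$ contains $f_*\cO_W(M)=\cO(a)\oplus\cO(b)$, so $p_g(F)\ge2$. By
Noether's inequality, $F$ is a $(1,2)$-surface. Now $\cR_1$ has rank two, so its
summands have non-negative degrees and $\deg\cR_1=h^0(\cR_1)-2=n$. Thus
$\cR_1=f_*\cO_W(M)$, which proves (1).

\textbf{Step 3.} \emph{There is no torsion.}
By \eqref{eq: 12}, $\cR_2$ has rank $4$. So for (2) it suffices to show that
$\Sym^2\cR_1\to\cR_2$ is injective on the fibre at each $p\in\PP^1$. Suppose
that a local section $q$ of $\Sym^2\cR_1$ is non-zero at $p$, while its image
vanishes at $p$. Over a neighbourhood of $p$, the section $q$ defines a curve
$D\subset\FF_{b-a}$ that meets the ruling over $p$ in at most two points. The
corresponding bicanonical form has divisor $\psi^*D+2Z$, so
\[
\psi^*D+2Z\ge f^*p .
\]
As $S$ is general, $\psi(S)$ misses those points. Restricting to $S$, we find
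that $2Z|_S$ contains the fibre $(f^*p)|_S$. This contradicts Lemma
\ref{lem: surface}.
\end{proof}

\section{Double covers of \texorpdfstring{$\PP(1,1,2)$}{P(1,1,2)}-bundles}
\label{sec: cover}

In this section, we prove that the relative canonical model of $f$ is a double
cover, and we identify its branch divisor.

\subsection{General setting}

A \emph{$\PP(1,1,2)$-bundle} is a threefold $Q=\Proj\cQ$, where $\cQ$ is a sheaf
of graded algebras on $\PP^1$ locally isomorphic to $\cO[x_0,x_1,y]$ with
weights $1,1,2$. Put $\cE=\cQ_1$, and define the line bundle $\cL$ by
\begin{equation}\label{eq: sequence}
0\to\Sym^2\cE\to\cQ_2\to\cL\to0 .
\end{equation}
The fibres of $Q$ are quadric cones, and $Q$ is smooth away from the curve $\vv$
of their vertices. Let $H$ be the class of $\cO_Q(1)$. The class group of $Q$ is
$\ZZ H\oplus\ZZ F$, the divisor $2H$ is Cartier and relatively very ample, and
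the direct image of $\cO_Q(mH)$ is $\cQ_m$.

\begin{lem}\label{lem: bundle}
We have $2H^2\cdot F=1$ and
\[
2H^3=\deg\cE+\tfrac12\deg\cL,\qquad K_Q=-4H+(\deg\cE+\deg\cL-2)F .
\]
\end{lem}

\begin{proof}
Write $\cE=\cO(a)x_0\oplus\cO(b)x_1$. The divisors $x_0=0$ and $x_1=0$ cut out
two lines on each cone, so $(H-aF)(H-bF)=\frac12\vv$. Intersecting with $F$ and
with $2H$, which restricts to $\cL$ on $\vv$, gives the two intersection
numbers.

Let $t$ be a local coordinate on $\PP^1$. Contracting
$dt\wedge dx_0\wedge dx_1\wedge dy$ with the Euler vector field gives a
generator of $\cO_Q(K_Q+4H)$, locally over $\PP^1$. A change of coordinates
multiplies it by the Jacobian determinant, which is the transition function of
$\omega_{\PP^1}\otimes\det\cE\otimes\cL$.
\end{proof}

Suppose now that $\deg\cE=n$ and $\deg\cL=\ell$, so that $K_Q=-4H+wF$. Put
$\cB=\cQ_{10}\otimes\cO(-2w)$. A section $g\in H^0(\cB)=H^0(Q,10H-2wF)$ defines
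a double cover
\[
Y_g=\Spec_Q\bigl(\cO_Q\oplus\cO_Q(wF-5H)\bigr).
\]
It is the hypersurface $z^2=g$ in a $\PP(1,1,2,5)$-bundle over $\PP^1$.

\begin{df}
The pair $(Q,g)$ is \emph{admissible} if $\cE$ is nef of degree $n$, $\cL$ has
degree $\ell$, the section $g\in H^0(\cB)$ does not vanish identically on $\vv$,
and $Y_g$ has canonical singularities. Two pairs $(Q,g)$ and $(Q',g')$ are
\emph{equivalent} if some isomorphism $Q\to Q'$ carries the divisor of $g$ to
that of $g'$.
\end{df}

\subsection{Main result}

\begin{thm}\label{thm: cover}
Sending $(Q,g)$ to the canonical model of $Y_g$ gives a bijection between
equivalence classes of admissible pairs and points of $\cM$.
\end{thm}

\begin{proof}
\textbf{Step 1.} \emph{The map is well defined and injective.}
Let $(Q,g)$ be admissible. By the Hurwitz formula, $K_{Y_g}$ is the pull-back of
$K_Q+5H-wF=H$. It is nef, because $\cQ_2$ is globally generated by
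\eqref{eq: sequence}. Its cube is $2H^3=n+\frac\ell2$. The direct image of
$\cO_{Y_g}(mK_{Y_g})$ on $\PP^1$ is $\cQ_m$ for $m\le4$, and in particular
$p_g(Y_g)=h^0(\cE)=n+2$. So the canonical model $X$ of $Y_g$ lies in $\cM$. It
depends only on the equivalence class, since the class group of $Q$ has no
torsion.

The canonical image of $X$ is the scroll defined by $\cE$. It has degree
$n\ge3$, so it has only one ruling by lines. Thus $X$ determines the fibration,
and with it the relative canonical algebra. From this algebra we recover $Y_g$
as its $\Proj$, and $\cQ$ as the subalgebra generated in degrees at most two. So
$X$ determines $Q$ and the branch divisor.

\smallskip
It remains to prove surjectivity. Let $[X]\in\cM$, and take $f\colon W\to\PP^1$
from Proposition \ref{prop: fibration}. Let $\cQ\subset\bigoplus\cR_m$ be the
subalgebra generated by $\cR_1$ and $\cR_2$. Locally it is generated by a basis
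$x_0,x_1$ of $\cR_1$ and a lift $y$ of a generator of the line bundle $\cL$.
These are algebraically independent by \eqref{eq: 12}. Hence $Q=\Proj\cQ$ is a
$\PP(1,1,2)$-bundle with $\cE=\cR_1$. Again by \eqref{eq: 12}, the natural map
$\rho\colon W\dashrightarrow Q$ has degree two.

\textbf{Step 2.} \emph{We have $\deg\cL\ge\ell$.}
The sheaf $R^1f_*\omega_W$ is torsion free and $R^2f_*\omega_W=\omega_{\PP^1}$
\cite[Theorem 2.1 and Proposition 7.6]{Kol86}. The former vanishes since $F$ is
regular, so $\chi(\omega_W)=\chi(\cR_1)-1=n+1$. Reid's plurigenus formula
\cite[Corollary 10.3]{Reid} states that
\[
h^0(2K_X)=\tfrac12K_X^3+3\chi(\omega_W)+l(2),\qquad\text{where } l(2)\ge0 .
\]
Since $h^0(\Sym^2\cR_1)=3(n+1)$, the sequence \eqref{eq: sequence} gives
\[
h^0(\cL)\ge\tfrac12K_X^3=\ell+1-\tfrac N4>\ell .
\]
Therefore $\deg\cL\ge\ell$.

\textbf{Step 3.} \emph{Comparison of volumes.}
Let $Y$ be the relative canonical model of $W$ over $\PP^1$. For large and
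divisible $m$, relative Serre vanishing gives
$\chi(Y,mK_Y)=\chi(\cR_m)\le h^0(\cR_m)=h^0(X,mK_X)$. Together with Step 2 and
Lemma \ref{lem: bundle}, this yields
\begin{equation}\label{eq: chain}
K_Y^3\le K_X^3=n+\tfrac12\ell\le n+\tfrac12\deg\cL=2H^3 .
\end{equation}

Blow up $W$ so that $\mu\colon W\to Y$ is a morphism and $\cR_2$ generates an
invertible subsheaf of $\omega_W^{\otimes2}$. Then $\rho$ is a morphism, and
this subsheaf is $\rho^*\cO_Q(2H)$. Local sections of $\cR_2$ are pulled back
from $Y$, so they vanish along $2(K_W-\mu^*K_Y)$. Hence
$\mu^*K_Y\sim_\QQ\rho^*H+D$ for an effective $\QQ$-divisor $D$. For $j\gg0$, the
divisors
\[
A=\mu^*K_Y+jF,\qquad A'=\rho^*H+jF
\]
are pull-backs of ample divisors on $Y$ and $Q$. We have $A^3=K_Y^3+3j$ and
$A'^3=2H^3+3j$. So \eqref{eq: chain} gives
\[
0\ge A^3-A'^3=D\cdot A^2+D\cdot A\cdot A'+D\cdot A'^2 .
\]
The three terms on the right are non-negative, so they all vanish. In particular
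\eqref{eq: chain} consists of equalities, and $\deg\cL=\ell$.

Let $W\to Y'\to Q$ be the Stein factorization of $\rho$. Since $D\cdot A'^2=0$,
the divisor $D$ is exceptional over $Y'$. It is also nef over $Y'$, because
$D\sim_\QQ A-A'$. By the negativity lemma \cite[Lemma 3.39]{KM}, $D=0$. Thus
$A\sim_\QQ A'$, and $Y=Y'$. In other words, $Y\to Q$ is a finite double cover,
and $K_Y$ is $\QQ$-linearly equivalent to the pull-back of $H$.

\textbf{Step 4.} \emph{The equation.}
As $Y$ is normal, it equals $\Spec_Q(\cO_Q\oplus\cO_Q(-L))$ for a Weil divisor
$L$, with multiplication given by some $g\in H^0(Q,2L)$. The Hurwitz formula
gives $K_Q+L\sim_\QQ H$. So $L\sim5H-wF$ and $Y=Y_g$. By \eqref{eq: 12}, $g$
does not vanish at the vertex of a general fibre. Hence $(Q,g)$ is admissible,
and $X$ is the canonical model of $Y_g$.
\end{proof}

\section{Equations and existence}\label{sec: equation}

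In this section, we list the bundles $Q$ that occur in admissible pairs.

\subsection{The bundle is toric}

We use twice the following elementary fact.
\begin{itemize}
\item[$(*)$] If $0\to\cO(i)\to\cT\to\cO(j)\to0$ does not split, then both
summands of $\cT$ have degree strictly between $i$ and $j$.
\end{itemize}
Indeed, in this case $i<j$. A summand of degree at least $j$ cannot lie in
$\cO(i)$, so it would map isomorphically onto $\cO(j)$.

The argument for the next lemma is that of \cite[Lemma 5.1]{CHPZ}.

\begin{lem}\label{lem: split}
If $(Q,g)$ is admissible, then \eqref{eq: sequence} splits.
\end{lem}

\begin{proof}
Write $\cE=\cO(a)x_0\oplus\cO(b)x_1$ with $a\le b$. The summands of
$x_1\cE\subset\Sym^2\cE$ have degree at least $n>\ell$, so they do not
contribute to the extension class. It is therefore enough to split
\[
0\to\cO(2a)x_0^2\to\cT\to\cO(\ell)\to0,\qquad \cT=\cQ_2/x_1\cE .
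\]
Modulo $x_1$, the section $g$ becomes a section of $\Sym^5\cT\otimes\cO(-2w)$.
It is non-zero because $g|_\vv\ne0$. If the sequence did not split, then by
$(*)$ every summand of this bundle would have degree at most
$5(\ell-1)-2w=N-5<0$, which is impossible.
\end{proof}

So $\cQ$ is freely generated by $\cO(a)x_0$, $\cO(b)x_1$ and $\cO(\ell)y$, and
$Q$ is toric. We label it by the integer
\[
s=\ell-2a,
\]
and write $Q_s$ and $\cB_s$ for $Q$ and $\cB$. Then $b-a=d+s$. The condition
$0\le a\le b$ becomes $-d\le s\le\ell$, with $s\equiv N\pmod2$. Sections of
$\cB_s$ are the polynomials
\begin{equation}\label{eq: g}
g=\sum_{r=0}^5\sum_{j=0}^{2r}c_{r,j}\,x_0^{2r-j}x_1^jy^{5-r},\qquad
\deg c_{r,j}=N+jd-(r-j)s,
\end{equation}
where the $c_{r,j}$ are binary forms on $\PP^1$. The degree is computed as
$(2r-j)a+jb+(5-r)\ell-2w$.

\subsection{Existence of admissible pairs}

\begin{prop}\label{prop: existence}
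An admissible pair $(Q_s,g)$ exists if and only if $s$ belongs to
\[
I=\left\{s\in\ZZ\ :\ s\equiv N\ (\mathrm{mod}\ 2),\quad
-d\le s\le\ell,\quad 2s\le3d+N\right\}.
\]
\end{prop}

\begin{proof}
Suppose that $2s>3d+N$. A monomial of \eqref{eq: g} outside the ideal
$(x_1,y)^4$ has $r-j\ge2$ and $j\le3$. Its coefficient has degree at most
$N+3d-2s<0$. So $g\in(x_1,y)^4$, and the general fibre of $Y_g$ has a
singularity that is not Du Val. Hence $Y_g$ is not canonical.

Conversely, let $s\in I$. Take
\[
g=c_1y^5+c_2x_0^7x_1^3+c_3x_1^{10}.
\]
The degrees $N$, $N+3d-2s$ and $N+10d+5s$ of the $c_i$ are non-negative, so we
can choose them such that $c_1c_2c_3$ is non-zero with simple roots. Let $t$ be
a local coordinate on $\PP^1$. We examine $Y_g$ over three loci.

\emph{The locus $x_1\ne0$.} Set $x_1=1$. At a singular point of $g=0$ we have
$c_1y^4=c_2x_0^6=0$. Hence $c_3=0$, and so $x_0=y=0$. But then
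$\partial g/\partial t\ne0$. Thus $Y_g$ is smooth here.

\emph{The locus $x_0=x_1=0$.} Near it, $Y_g$ is the quotient of
$z^2=g(t,x_0,x_1,1)$ by the sign change of $(x_0,x_1,z)$. This hypersurface is
smooth along $x_0=x_1=0$. The fixed points lie over the roots of $c_1$, where
$x_0,x_1,z$ are local coordinates. They give terminal points of type
$\frac12(1,1,1)$.

\emph{The locus $x_1=0$, $x_0\ne0$.} Set $x_0=1$, so that
$g=c_1y^5+(c_2+c_3x_1^7)x_1^3$. At a zero of $g$ with $y\ne0$ we have $c_1=0$
and $\partial g/\partial t\ne0$. At a point with $y=0$, an analytic change of
coordinates turns $g$ into one of
\[
y^5+x_1^3,\qquad ty^5+x_1^3,\qquad y^5+tx_1^3 .
\]
For a sum of two functions in disjoint sets of variables, the log canonical
threshold is the sum of the two thresholds, truncated at $1$
\cite[Proposition 8.21]{Kol97}. In all three cases it is
$\frac15+\frac13>\frac12$. So $(Q_s,\frac12\operatorname{div}g)$ is klt near the
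point, and $Y_g$ is klt by \cite[Proposition 5.20]{KM}. As $Y_g$ is Gorenstein
there, it is canonical.
\end{proof}

\begin{remark}
The threefold $Y_g$ is the simple fibration denoted by $X(d,N;d_0)$ in
\cite{CHPZ}, with $d_0=a+2=d-\frac12(s-N)$. If $p_g\ge23$, then $d+N>8$, so
$\ell\notin I$. In this case $a>0$, the divisor $H$ is ample, and $Y_g$ is
already the canonical model.
\end{remark}

\section{The moduli space}\label{sec: moduli}

In this section, we stratify $\cM$ by the invariant $s$ and decide which strata
are dense in a component. For the construction of $\cM$ see \cite{Vie,Kol23}.

Admissibility is an open condition in families of pairs $(Q,g)$, because small
deformations of canonical singularities are canonical \cite{Kaw}. A family of
admissible pairs over a smooth base induces a morphism to $\cM$. Indeed, by
Kawamata--Viehweg vanishing the spaces $H^0(Y_g,2mK_{Y_g})$ form vector bundles
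on the base, and the relative $\Proj$ is the family of canonical models.

For $s\in I$, let $V_s\subset\cM$ be the image of the open set of admissible
sections in $H^0(\cB_s)$. It is constructible, irreducible and unirational. By
Theorem \ref{thm: cover} and Section \ref{sec: equation},
\[
\cM=\bigsqcup_{s\in I}V_s .
\]

\subsection{The dimension of \texorpdfstring{$V_s$}{Vs}}

Put
\begin{gather*}
\delta=122d+36N+25,\qquad
\theta(s)=h^1(\cO(-d-s))+h^1(\cO(-s)),\\
\eps(s)=h^1(\cB_s)-\theta(s).
\end{gather*}
Let $s_0\in\{-d,1-d\}$ be the smallest element of $I$.

\begin{prop}\label{prop: dimension}
For $s\in I$ we have $\dim V_s=\delta+\eps(s)$. Moreover:
\begin{enumerate}
\item $\eps(s_0)=0$, and $\eps(s)<0$ for $s_0<s\le0$;
\item for $s>0$, the function $\eps$ is strictly increasing, and
\begin{equation}\label{eq: eps}
\eps(s)=2-d-2s+\sum_{j=0}^{2}\sum_{k=1}^{5-j}(ks-jd-N-1)_+ .
\end{equation}
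\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm: cover}, the points of $V_s$ are the orbits of $\Aut Q_s$ on
an open subset of $|10H-2wF|$. The stabilizers are finite, since their elements
lift to automorphisms of a variety of general type. Thus
\[
\dim V_s=h^0(\cB_s)-1-\dim\Aut Q_s .
\]
Summing over the $36$ monomials of \eqref{eq: g}, the terms in $s$ cancel, and
\[
\chi(\cB_s)=36(N+1)+d\sum_{r=0}^5r(2r+1)=36(N+1)+125d .
\]
By \cite[\S 4]{Cox}, $\dim\Aut Q_s=\sum h^0(D_i)-2$, where $D_i$ runs over the
five toric divisors $F$, $F$, $H-aF$, $H-bF$, $2H-\ell F$. The first two
contribute $4$. The next two contribute
$h^0(\cE\otimes\cE^\vee)=4+h^1(\cO(-d-s))$. The last contributes
\[
h^0\bigl(\cO\oplus\cO(-s)\oplus\cO(d)\oplus\cO(2d+s)\bigr)=3d+4+h^1(\cO(-s)).
\]
So $\dim\Aut Q_s=3d+10+\theta(s)$, and $\dim V_s=\delta+\eps(s)$.

If $s\le0$, then $\deg c_{r,j}=N-rs+j(d+s)\ge0$ for all $r$ and $j$. Hence
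$\eps(s)=-(d+s-1)_+$, which gives (1).

If $s>0$, then $\theta(s)=d+2s-2$. Put $k=r-j$. A coefficient of negative degree
has $k\ge1$. It also has $j\le2$, since $j\ge3$ implies $k\le2$, and
$2s\le3d+N$. This gives \eqref{eq: eps}. Every summand there is non-decreasing
in $s$, and the one with $(j,k)=(0,5)$ equals $5s-N-1$. So $\eps$ is strictly
increasing.
\end{proof}

\subsection{The closures of the strata}

\begin{lem}\label{lem: semicontinuity}
The closure of $V_s$ is contained in $\bigcup_{s'\ge s}V_{s'}$. In particular,
each $V_s$ is locally closed.
\end{lem}

\begin{proof}
A point $[X_0]$ of the closure is the special fibre of a family
$\mathcal X\to\Delta$ over a smooth curve whose other fibres lie in $V_s$. The
fibres are Cohen--Macaulay with constant $p_g$. So the direct image of
$\omega_{\mathcal X/\Delta}$ is locally free and commutes with base change.
After shrinking $\Delta$, it defines a rational map
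$\mathcal X\dashrightarrow\PP^{n+1}\times\Delta$ that restricts to the canonical
map on every fibre.

The closure $\mathcal S$ of the image is flat over $\Delta$. Its general fibre
is a canonical image, and its special fibre $\mathcal S_0$ contains the
canonical image $\Sigma_0$ of $X_0$. All scrolls of degree $n$ have the same
Hilbert polynomial, so $\mathcal S_0=\Sigma_0$ as schemes.

If $\Sigma_0$ is a cone, then $X_0$ has invariant $\ell\ge s$. Otherwise
$\mathcal S$ is a smooth family of surfaces $\FF_e$ near $\Sigma_0$. The parity
of $e$ is fixed, and $h^1(T_{\FF_e})=(e-1)_+$ is upper semicontinuous. Since
$e=d+s$ on $V_s$, the lemma follows.
\end{proof}

\begin{lem}\label{lem: deformation}
If $\eps(s)<0$, then $V_s$ lies in the closure of $\bigcup_{s'<s}V_{s'}$.
\end{lem}

\begin{proof}
Consider the vector space
\[
\Lambda=H^1(\cO(a-b))\oplus H^1(\cO(2a-\ell)),\qquad \dim\Lambda=\theta(s).
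\]
Represent its elements $\lambda=(\lambda_1,\lambda_2)$, in a linear way, by
\v Cech cocycles for the standard cover of $\PP^1$. Reglue the two halves of
$Q_s$ by
\[
x_0\mapsto x_0,\qquad x_1\mapsto x_1+\lambda_1x_0,\qquad
y\mapsto y+\lambda_2x_0^2 .
\]
This gives a family of $\PP(1,1,2)$-bundles $Q^\lambda$ over $\Lambda$, with
$Q^0=Q_s$ and $\cL^\lambda=\cO(\ell)$. The bundle $\cE^\lambda$ is the extension
of $\cO(b)$ by $\cO(a)$ with class $\lambda_1$.

Let $\mathcal Z$ be the space of pairs $(\lambda,g)$ with
$g\in H^0(\cB^\lambda)$. The cohomology of the bundles $\cB^\lambda$ is
computed, compatibly with base change, by a map $K^0\to K^1$ of vector bundles
on $\Lambda$ \cite[\S 5]{Mum}. So $\mathcal Z$ is locally cut out in the total
space of $K^0$ by $\operatorname{rk}K^1$ equations. Every component of
$\mathcal Z$ therefore has dimension at least
\[
\theta(s)+\chi(\cB_s)=h^0(\cB_s)-\eps(s)>h^0(\cB_s).
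\]
Hence no component lies in the fibre over $\lambda=0$.

Thus every admissible $(Q_s,g)$ is a limit, along a curve in $\mathcal Z$, of
admissible pairs $(Q^\lambda,g')$ with $\lambda\ne0$. For these pairs
$\lambda_1\ne0$. Otherwise \eqref{eq: sequence} would have the non-zero class
$\lambda_2x_0^2$, contrary to Lemma \ref{lem: split}. By $(*)$, both summands of
$\cE^\lambda$ have degree greater than $a$. So these pairs have invariant
$s'<s$.
\end{proof}

\begin{thm}\label{thm: components}
The irreducible components of $\cM$ are the closures of $V_{s_0}$ and of the
strata $V_s$ with $s>0$ and $\eps(s)\ge0$. All other strata lie in the closure
of $V_{s_0}$.
\end{thm}

\begin{proof}
Every component is the closure of a stratum $V_{s'}$. By Lemma
\ref{lem: deformation} we have $\eps(s')\ge0$. So $s'=s_0$ or $s'>0$, by
Proposition \ref{prop: dimension} (1).

Suppose that a different stratum $V_s$ lies in this component. Then $s'<s$ by
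Lemma \ref{lem: semicontinuity}, and $\eps(s)<\eps(s')$ by comparing dimensions.
Proposition \ref{prop: dimension} (2) excludes $s'>0$. Hence $s'=s_0$ and
$\eps(s)<0$. This proves both assertions.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main1}]
Here $d\ge5$. Put $\gamma=\lceil\frac{d+N}4\rceil$, so that
$2\le\gamma<\frac d2$. Write $s=N+2u$. The conditions $s\le\ell$ and
$2s\le3d+N$ become $u\le d-2$ and $u\le d-\gamma$. So the positive elements of
$I$ are given by
\[
u_0\le u\le d-\gamma=\left\lfloor\tfrac{3d-N}{4}\right\rfloor,
\]
where $u_0=1$ if $N=0$, and $u_0=0$ otherwise. There are $\alpha-1$ of them.

(1) The set $\bigcup_{s\le0}V_s$ is open by Lemma \ref{lem: semicontinuity}, and
$V_{s_0}$ is dense in it by Theorem \ref{thm: components}. So it is unirational.
Together with the $V_s$ for $s>0$, it gives the $\alpha$ strata.

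(2) By Theorem \ref{thm: components}, $\alpha-\nu$ is the number of positive
$s\in I$ with $\eps(s)<0$. For $u\ge u_0$, let $\eps_0(s)$ be the right-hand
side of \eqref{eq: eps} with the terms $j=1,2$ omitted. Then
\[
\eps_0(s)=
\begin{cases}
26u+8N-d-3,&\text{if } u>0,\\
8N-d-2,&\text{if } u=0.
\end{cases}
\]
If $\eps_0(s)<0$, then $4s\le d+N+1$. In that case $s\in I$ and the omitted
terms vanish. Since $\eps\ge\eps_0$, it suffices to count the $u\ge u_0$ with
$\eps_0(s)<0$. These are the solutions of
\begin{equation}\label{eq: count}
26u\le d+2-8N,\qquad u\ge u_0,
\end{equation}
except that $u=0$ must be discarded when $d=8N-2$. For $N=0,1,2$, the number of
solutions of \eqref{eq: count} is $\lfloor\frac{d+2}{26}\rfloor$,
$\lfloor\frac{d+20}{26}\rfloor$, $\lfloor\frac{d+12}{26}\rfloor$, respectively.
In each case this is $\beta$. The exception occurs for $(d,N)=(6,1)$ and
$(14,2)$, that is, for $p_g=17$ and $42$. There $\beta=1$ and $\nu=\alpha$.

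(3) The largest element of $I$ is $s=2d+N-2\gamma$, and it satisfies
$d+N<s<2d+N$. So among the twelve numbers $ks-jd-N-1$ in \eqref{eq: eps}, only
the one with $(j,k)=(2,1)$ is negative. Adding the other eleven gives
\[
\eps(s)=28s-9d-11N-9>0 .
\]
The closures of $V_s$ and $V_{s_0}$ are therefore components of different
dimensions. By Proposition \ref{prop: dimension},
\[
\dim\cM=\delta+\eps(s)=169d+53N+16-56\gamma .
\]
Substituting $d=\frac13(p_g+2-N)$ gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main2}]
Here $d\le4$, so the positive elements of $I$ are the $s\equiv N\pmod 2$ with
$0<s\le\ell$. Formula \eqref{eq: eps} gives the following values.
\[
\begin{array}{cccll}
p_g&(d,N)&\delta&s&\eps(s)\\ \hline
5&(2,1)&305&1&4\\
6&(2,2)&341&2&16\\
7&(3,0)&391&2&26\\
8&(3,1)&427&1,\ 3&3,\ 41\\
9&(3,2)&463&2,\ 4&13,\ 57\\
10&(4,0)&513&2,\ 4&23,\ 69\\
11&(4,1)&549&1,\ 3,\ 5&2,\ 36,\ 85\\
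12&(4,2)&585&2,\ 4,\ 6&11,\ 51,\ 102
\end{array}
\]
All the values of $\eps$ are positive. By Theorem \ref{thm: components}, there
is one component of dimension $\delta$, and one of dimension $\delta+\eps(s)$
for each listed $s$. Each is the closure of a unirational stratum.
\end{proof}

\subsection{The first previously undecided case}

For $p_g=70$ we have $(d,N)=(24,0)$ and $\delta=2953$. In \cite[\S 6.3]{CHPZ} it
is left undecided whether the stratum with $d_0=23$ is dense in a component.
This stratum is our $V_2$, and $\eps(2)=25-26=-1$. By Theorem
\ref{thm: components}, it has codimension one in the closure of $V_{s_0}$, and
$\cM$ has exactly $18$ irreducible components.

\end{document}
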